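\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Fixed points of Poisson shot noise transforms\\ with an arbitrary response function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All fixed points of a Poisson shot noise transform are found, for an arbitrary nonnegative Borel response function. No monotonicity, boundedness or moment condition is imposed. A necessary and sufficient condition for existence is given, and the tails are expressed through the ladder renewal function of an associated random walk. Every fixed point is shown to be absolutely continuous on $(0,\infty)$. Finally, a mixed Poisson example shows that uniqueness does not extend to all smoothing transforms. Thus the moment condition in the theorem of Alsmeyer, Biggins and Meiners cannot be dropped in general.
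\end{abstract}

\section{Introduction and main results}

Let $\mathcal P^+$ be the set of probability measures on $[0,\infty)$, and write $\mathcal L(\xi)$ for the law of a random variable $\xi$. Fix a Poisson flow $\{\tau_i\}$ on $(0,\infty)$ with intensity $\lambda>0$ and a Borel \emph{response function} $h:(0,\infty)\to[0,\infty)$. Given $\mu\in\mathcal P^+$, let $\xi_1,\xi_2,\ldots$ have law $\mu$ and be independent of each other and of the flow. The \emph{shot noise transform} of $\mu$ is
\[
\T_{h,\lambda}\,\mu:=\mathcal L\Big(\sum_{i\ge1}\xi_i h(\tau_i)\Big),
\]
provided the series converges a.s. A \emph{fixed point} is a law $\mu\ne\delta_0$ with $\T_{h,\lambda}\mu=\mu$. Put
\[
\nu(A):=\lambda\,\mathrm{Leb}(h^{-1}A),\quad A\subset(0,\infty),
\qquad m(\theta):=\int x^\theta\nu(dx)\in[0,\infty],\quad\theta\ge0 .
\]
For the Laplace--Stieltjes transform (LST) $\varphi$ of $\mu$, the fixed point property reads
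\begin{equation}\label{fp}
\varphi(s)=\exp\Big(-\int(1-\varphi(sx))\,\nu(dx)\Big),\qquad s>0 .
\end{equation}
Iksanov and Jurek (2002) studied \eqref{fp} for nonincreasing $h\le1$. They described the fixed points and their tails, and obtained absolute continuity in most cases. Here we solve \eqref{fp} for every $h$.

If $m(\alpha)=1$, let $S_0=0,S_1,S_2,\ldots$ be the random walk whose step law is given by
\[
\E f(S_1)=\int f(-\log x)\,x^\alpha\,\nu(dx).
\]

\medskip\noindent
\textbf{Condition C.} There is $\alpha\in(0,1]$ such that $m(\alpha)=1$ and $\limsup_n S_n=+\infty$ a.s.

\medskip
Such an $\alpha$ is unique. Indeed, if $\beta<\alpha$ and $m(\beta)\le1$, then $e^{(\alpha-\beta)S_n}$ is a positive supermartingale, so $\sup_nS_n<\infty$. The requirement on the walk is explicit. When $\E S_1\in[-\infty,\infty]$ exists, it means that $\E S_1\ge0$ and $S_1\not\equiv0$. Otherwise, by Erickson (1973), it means that
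\[
\int_{(0,\infty)}\frac{y}{\E\min(S_1^-,y)}\,\Prob\{S_1\in dy\}=\infty .
\]

Under Condition C, let $R$ be the renewal function of the strict descending ladder heights:
\[
R(t):=1+\sum_{n\ge1}\Prob\Big\{-t\le S_n<\min_{j<n}S_j\Big\},\quad t\ge0,
\qquad R(t):=0,\quad t<0 .
\]
If $h\le1$, then $R=1$ on $[0,\infty)$. Let $G$ be the closed multiplicative subgroup of $(0,\infty)$ generated by the support of $\nu$. Let $\mathcal B$ be the set of Bernstein functions $B\not\equiv0$ such that $B(xs)=x^\alpha B(s)$ for all $x\in G$ and $s>0$. If $G=(0,\infty)$ or $\alpha=1$, then $\mathcal B=\{cs^\alpha:c>0\}$; for $\alpha=1$ this holds because $B(s)/s$ is monotone.

\begin{theorem}\label{main}
Let $h\ge0$ be any Borel function.

{\rm(a)} $\T_{h,\lambda}$ has a fixed point if and only if Condition C holds.

{\rm(b)} Under Condition C, for each $B\in\mathcal B$ there is exactly one fixed point $\mu_B$ whose LST satisfies
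\begin{equation}\label{as}
1-\varphi(s)\sim B(s)\,R(\log(1/s)),\qquad s\downarrow0 ,
\end{equation}
and there are no other fixed points. The LST of $\mu_B$ is $\E e^{-B(s)W}$, where $\mathcal L(W)$ is a fixed point of $\T_{h^\alpha,\lambda}$ that does not depend on $B$. In particular, the fixed point is unique up to scale if $\alpha=1$ or $G=(0,\infty)$.

{\rm(c)} Under Condition C, if the LST of $\mu\in\mathcal P^+$ satisfies \eqref{as}, then the iterates $\T^n_{h,\lambda}\mu$ are well defined and converge weakly to $\mu_B$.
\end{theorem}

\begin{theorem}\label{tails}
Assume Condition C and let $\mu=\mu_B$.

{\rm(a)} Let $\alpha<1$ and write $B(s)=\int(1-e^{-sy})M(dy)$. If $y>0$ and $M\{y\}=0$, then
\[
\lim_{x\to\infty,\ x\in G}\frac{x^\alpha\mu(xy,\infty)}{R(\log x)}=M(y,\infty).
\]
If $B(s)=cs^\alpha$, then $\mu(x,\infty)\sim c\,x^{-\alpha}R(\log x)/\Gamma(1-\alpha)$ as $x\to\infty$.

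{\rm(b)} Let $\alpha=1$ and $B(s)=cs$. Then $\int_0^x\mu(y,\infty)\,dy\sim cR(\log x)$, and $\mu$ has finite mean if and only if $S_n\to+\infty$ a.s. If the walk oscillates and $G=(0,\infty)$, then $x\mu(x,\infty)\to c/\ell$, where $\ell\in(0,\infty]$ is the mean absolute value of the first strict descending ladder height.
\end{theorem}

\begin{theorem}\label{ac}
Every fixed point is absolutely continuous on $(0,\infty)$. Its mass at zero is the root $q\in[0,1)$ of $q=e^{-m(0)(1-q)}$, with $q=0$ if $m(0)=\infty$.
\end{theorem}

The shot noise transform is a special case of the smoothing transform $\mathcal L(\xi)\mapsto\mathcal L(\sum_iT_i\xi_i)$, for which $m(\theta)=\E\sum_iT_i^\theta$, the sum being over the positive weights. One would like the uniqueness in Theorem \ref{main} to hold for all such transforms, again without moment conditions. This is false even for mixed Poisson weights.

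\begin{theorem}\label{counter}
There are random variables $\Lambda\in[0,\infty)$ and $H\in(0,1)$, with $\E\Lambda H=1$ and $\log H$ nonarithmetic on $\{\Lambda>0\}$, that have the following property. Given $(\Lambda,H)$, let $N$ be Poisson with mean $\Lambda$. Then the equation
\begin{equation}\label{cox}
\xi\overset{d}{=}H(\xi_1+\cdots+\xi_N),
\end{equation}
where the $\xi_i$ are independent copies of $\xi$ independent of $(H,N)$, has two nonzero nonnegative solutions whose laws do not differ by a scale factor.
\end{theorem}

We now compare these results with earlier work. The representation $\E e^{-B(s)W}$ and the class $\mathcal B$ go back to Durrett and Liggett (1983). Liu (1998) proved a general existence theorem for a.s. finitely many weights. Iksanov (2004) allowed infinitely many and determined when there are fixed points with $1-\varphi(s)\sim cs^\alpha$; these require $S_n\to+\infty$. He also proved uniqueness when a fixed point with finite mean exists. Condition C appears in Proposition 1 of that paper (arXiv version), where it is stated to be necessary for general smoothing transforms. We do not rely on that proposition. For general weights a root of $m=1$ is not needed (Liu (1998), Theorem 1.1), and Alsmeyer, Biggins and Meiners (2012, Section 3) report an error in that paper's treatment of $\alpha<1$.

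The closest classification theorems are those of Alsmeyer, Biggins and Meiners (2012) and Alsmeyer and Mallein (2022). The first assumes their condition (A4): either $0<\E S_1<\infty$ together with an $L\log L$ condition, or $m(\theta)<\infty$ for some $\theta<\alpha$. In the latter case with infinitely many weights, existence is a further hypothesis. The second adds the case $\E S_1=0$, $\E S_1^2<\infty$, under logarithmic moment conditions. For some centred walks attracted to a stable law, see also He, Liu and Zhang (2018) on the derivative martingale. Theorem \ref{main} removes all these restrictions for Poisson weights. Theorem \ref{counter} shows that (A4) cannot be removed for general weights.

Tails of order $1/x$ in the finite variance case were found by Buraczewski (2009) and Madaule (2016). Absolute continuity for smoothing transforms was proved by Liu (2001), Damek and Mentemeier (2018) and Leckey (2019), under assumptions on the number or the size of the weights.

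Section 2 contains auxiliary results on random walks. Theorems \ref{main}--\ref{ac} are proved in Section 3, and Theorem \ref{counter} in Section 4. Section 5 gives examples and comments on the methods.

\section{Auxiliary results}

For a measure $\rho$ on $\R$, write $\rho f(t):=\int f(t+y)\rho(dy)$. In this section $p$ is a measure with $p(\R)\le1$ and $p(0,\infty)>0$. The walk $S_n$ has step law $p$ and is killed at each step with probability $1-p(\R)$. Expectations involving $S_n$ are taken over the event that the walk is alive at time $n$.

Let $p_+$ and $p_-$ be the possibly defective laws of the first of $S_1,S_2,\ldots$ that lies in $[0,\infty)$ and in $(-\infty,0)$, respectively. Thus $p_+$ is a probability measure if and only if $p$ is one and $\limsup S_n=+\infty$ a.s. Put
\[
U_\pm:=\sum_{n\ge0}p_\pm^{*n},\qquad R:=U_-1_{[0,\infty)} .
\]
The duality lemma (Feller (1971), XII.2) uses only the reversal of finitely many steps, so it applies to killed walks. It gives
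\begin{equation}\label{dual}
U_+=\sum_{n\ge0}\Prob\{S_n\in\cdot\,,\ S_1,\ldots,S_n\ge0\},
\qquad p_+=(p*U_-)\big|_{[0,\infty)} .
\end{equation}

The $U_\pm$-masses of unit intervals are uniformly bounded. Hence $R(t)=O(t)$ and $R(t+a)\sim R(t)$ as $t\to\infty$, for each $a$. Moreover, for $\delta>0$,
\begin{equation}\label{small}
|Z(t)|\le Ce^{-\delta|t|}\ \text{ on }\R\quad\Longrightarrow\quad U_-Z(t)=o(R(t)),\quad t\to\infty .
\end{equation}
Indeed, $U_-Z$ is bounded, and it tends to $0$ if $U_-$ is finite.

For $t\ge a$ let $\sigma=\sigma(t,a):=\inf\{n:t+S_n<a\}$. Cutting the path at its strict descending ladder epochs and using \eqref{dual}, we get for $f\ge0$
\begin{equation}\label{green}
\E\sum_{n<\sigma}f(t+S_n)=\int_{[a-t,0]}U_+f(t+w)\,U_-(dw)\le R(t-a)\sup_{x\ge a}U_+f(x).
\end{equation}

The supports of $p$ and $p_+$ generate the same closed group. To see this, suppose that $p_+$ is carried by $d\mathbb Z$. Then so is $p|_{[0,\infty)}\le p_+$, which therefore has an atom $x>0$. A step $y<0$ followed by steps equal to $x$ enters $[0,\infty)$ at a point of $y+d\mathbb Z$. Hence $p$ is carried by $d\mathbb Z$. The same argument applies to $p_-$ if $p(-\infty,0)>0$. We call a function on $\R$ \emph{periodic} if it is invariant under translation by every point of the support of $p$.

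The first lemma is a form of the Wiener--Hopf factorization. It does not require $p_+f$ to be finite, and this is what lets us avoid moment conditions.

\begin{lemma}\label{wh}
Let $f\ge0$ be Borel and bounded on every left half-line, and put $F:=f-p_-f$. If the negative part $F^-$ satisfies $p_+F^-(t)<\infty$, then
\[
pf(t)=p_+F(t)+p_-f(t).
\]
\end{lemma}

\begin{proof}
Let $H_0=0,H_1,\ldots$ be the possibly terminating sequence of strict descending ladder points. For $y\ge0$, let $\kappa$ be the first $j$ with $y+H_j<0$. Then
\[
f(t+y)=\sum_{j<n}\E[F(t+y+H_j);\,y+H_j\ge0]+\E f(t+y+H_{n\wedge\kappa}).
\]
Since $U_-[-y,0]<\infty$ and $f,F$ are bounded on $(-\infty,t+y]$, we may let $n\to\infty$:
\[
f(t+y)=\int_{[-y,0]}F(t+y+w)\,U_-(dw)+\E f(t+\zeta_y).
\]
Here $\zeta_y$ is the first negative position of the walk started at $y$, and the expectation is over the event that it exists. For $y<0$ the same identity holds with $\zeta_y=y$ and no integral.

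Now integrate with respect to $p(dy)$. By the Markov property the last term gives $p_-f(t)$. By \eqref{dual} the first term gives $p_+F(t)$. Fubini's theorem applies because the negative part is integrable.
\end{proof}

Suppose that $p_+$ is a probability measure. Since $R-p_-R=1_{[0,\infty)}$, Lemma \ref{wh} yields the known identity $pR=R$ on $[0,\infty)$ (cf. Tanaka (1989)). Consequently
\begin{equation}\label{harm}
\E[R(t+S_n-a);\,\sigma>n]=R(t-a),\qquad t\ge a .
\end{equation}

\begin{lemma}\label{max}
Let $p_+$ be a probability measure, $\alpha>0$, and let $\pi\ge0$ be continuous and periodic. Let Borel functions $f_n$ satisfy $0\le f_n(t)\le e^{\alpha t}$ and $f_{n+1}\le pf_n$, and let $f_0(t)\le(\pi(t)+o(1))R(t)$ as $t\to\infty$. Then
\[
\limsup_{n\to\infty}f_n(t)\le e^{\alpha a}+\pi(t)R(t-a)\qquad\text{for all } a\le\min(t,0).
\]
\end{lemma}

\begin{proof}
By induction,
\[
f_n(t)\le\E[f_{n-\sigma}(t+S_\sigma);\,\sigma\le n]+\E[f_0(t+S_n);\,\sigma>n].
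\]
The first term is at most $e^{\alpha a}$. Given $\varepsilon>0$, there are $b$ and $C$ such that
\[
f_0(x)\le(\pi(x)+\varepsilon)R(x-a)+C1_{[a,b]}(x),\qquad x\ge a .
\]
Since $\pi(t+S_n)=\pi(t)$ a.s., \eqref{harm} bounds the second term by
\[
(\pi(t)+\varepsilon)R(t-a)+C\,\Prob\{t+S_n\le b,\ \sigma>n\}.
\]
By \eqref{green} the last probabilities are summable in $n$, so they tend to $0$.
\end{proof}

We shall also use the following theorem of Lau and Rao (1982), stated here for continuous functions. Let $\rho$ be a finite measure on $[0,\infty)$ with $\rho\{0\}<1$. Let $f\ge0$ be continuous and not identically zero on $[a,\infty)$, with $\rho f=f$ there. Then there is a real $\gamma$ such that $\int e^{\gamma y}\rho(dy)=1$ and $f(t+y)=e^{\gamma y}f(t)$ for all $t\ge a$ and all $y$ in the support of $\rho$.

\section{Proofs of Theorems \ref{main}--\ref{ac}}

Let $k$ be the image of $\nu$ under $x\mapsto-\log x$, so that $m(\theta)=\int e^{-\theta y}k(dy)$. For a fixed point with LST $\varphi$, put
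\[
v(t):=1-\varphi(e^{-t}),\qquad u(t):=-\log\varphi(e^{-t}).
\]
These functions are positive and continuous, and they decrease to $0$ as $t\to\infty$. By the convexity of $\varphi$, the function $e^tv(t)$ is nondecreasing. Equation \eqref{fp} becomes
\begin{equation}\label{conv}
u=kv,\qquad v=1-e^{-u}.
\end{equation}

\begin{lemma}\label{decay}
Suppose that a fixed point exists. Then $\alpha:=\min\{\theta\ge0:m(\theta)\le1\}$ exists and belongs to $(0,1]$. Moreover, $v(t)=O(e^{-\theta t})$ as $t\to\infty$, for every $\theta<\alpha$.
\end{lemma}

\begin{proof}
If $m(0)\le1$, then \eqref{conv} gives $\sup u\le\sup v=1-e^{-\sup u}$, so $u\equiv0$. Hence $m(0)>1$. We claim that
\begin{equation}\label{claim}
m>1\text{ on }[0,\theta]\quad\Longrightarrow\quad\int_0^\infty e^{\theta t}v(t)\,dt<\infty .
\end{equation}

Let $k_A$ be the restriction of $k$ to $[-A,A]$. It is finite, because $u(0)\ge v(A)k[-A,A]$. The continuous functions $m_A(\beta):=\int e^{-\beta y}k_A(dy)$ increase to $m(\beta)$ as $A\to\infty$. By compactness, $m_A>1$ on $[0,\theta]$ for some $A$. Choose $\eta>0$ and $\rho>1$ such that $e^{-\eta A^2/2}m_A\ge\rho$ on $[-\eta,\theta]$. Fix $\rho'\in(1,\rho)$ and $T>0$ such that $u\le\rho'v$ on $[T,\infty)$.

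For $L>T+A$ define $\omega=e^\Phi$ by
\[
\Phi(0)=0,\qquad \Phi'(t)=\max\{\theta-\eta(t-L)^+,\,-\eta\}.
\]
Then $\omega(t)=e^{\theta t}$ for $t\le L$, and $\omega$ is integrable at $+\infty$. Since $\Phi'$ is $\eta$-Lipschitz,
\[
\int\omega(t-y)\,k_A(dy)\ge\omega(t)\,e^{-\eta A^2/2}\,m_A(\Phi'(t))\ge\rho\,\omega(t).
\]
Therefore
\[
\rho'\int_T^\infty\omega v\,dt\ge\int_T^\infty\omega\cdot(k_Av)\,dt\ge\rho\int_{T+A}^\infty\omega v\,dt .
\]
Thus $(\rho-\rho')\int_{T+A}^Le^{\theta t}v\,dt\le\rho'\int_T^{T+A}e^{\theta t}v\,dt$. Letting $L\to\infty$ proves \eqref{claim}.

As $e^tv(t)$ is positive and nondecreasing, \eqref{claim} shows that $m\le1$ somewhere in $[0,1]$. The set $\{m\le1\}$ is closed by Fatou's lemma, so $\alpha$ exists and lies in $(0,1]$. The last assertion follows from \eqref{claim} and the monotonicity of $v$.
\end{proof}

\begin{lemma}\label{structure}
Suppose that a fixed point exists. Then Condition C holds, and $V(t):=e^{\alpha t}v(t)$ has the form
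\begin{equation}\label{repr}
V=\pi R+U_-Z .
\end{equation}
Here $\pi\ge0$ is continuous, periodic and not identically zero, while $Z$ is continuous except at $0$ and satisfies $|Z(t)|\le Ce^{-\alpha|t|/2}$.
\end{lemma}

\begin{proof}
Take $\alpha$ from Lemma \ref{decay} and put $p(dy):=e^{-\alpha y}k(dy)$. Then $p(\R)\le1$. Also $p(0,\infty)>0$, because $m(0)>m(\alpha)$. So Section 2 applies. By \eqref{conv},
\begin{equation}\label{poisson}
pV=V+Q,\qquad Q(t):=e^{\alpha t}(u(t)-v(t))\ge0 .
\end{equation}
Since $u-v\le u^2$ and $u\sim v$ at $+\infty$, Lemma \ref{decay} gives $Q(t)=O(e^{-\alpha t/2})$ as $t\to\infty$. Hence $U_+Q$ is finite and continuous on $\R$, and $U_+Q(t)=O(e^{-\alpha t/2})$ as $t\to\infty$. Put
\[
F:=V-p_-V,\qquad \pi:=F+U_+Q .
\]
Both functions are continuous. From $0\le V(t)\le e^{\alpha t}$ we get $|F(t)|\le e^{\alpha t}$ and
\[
p_-^{*n}V(t)\le e^{\alpha t}\Big(\int e^{\alpha w}p_-(dw)\Big)^n\to0 .
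\]
It follows that $V=U_-F$. In particular $\pi\not\equiv0$, since otherwise $F\le0$ and $V\le0$.

Next, $\pi\ge0$. Indeed, with $\sigma=\sigma(t,t)$, iteration of \eqref{poisson} gives
\[
V(t)+\E\sum_{j<n\wedge\sigma}Q(t+S_j)=\E V(t+S_{n\wedge\sigma})\ge\E[V(t+S_\sigma);\,\sigma\le n].
\]
Letting $n\to\infty$ and using \eqref{dual}, we obtain $V+U_+Q\ge p_-V$.

Thus $F^-\le U_+Q$, and $p_+U_+Q=U_+Q-Q$ is finite. Lemma \ref{wh} and \eqref{poisson} give $p_+F=pV-p_-V=F+Q$. Therefore
\[
p_+\pi=\pi\quad\text{on }\R .
\]
Apply the Lau--Rao theorem on the half-lines $[a,\infty)$ with $a\to-\infty$. There is $\gamma$, necessarily unique, with $\int e^{\gamma y}p_+(dy)=1$, and $\pi(t+y)=e^{\gamma y}\pi(t)$ for all $t$ and all $y$ in the support of $p_+$. Since $p_+(\R)\le1$ and $p_+(0,\infty)>0$, we have $\gamma\ge0$. By Lemma \ref{decay}, $\pi\le V+U_+Q=O(e^{\varepsilon t})$ at $+\infty$ for each $\varepsilon>0$, so $\gamma\le0$.

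Hence $\gamma=0$. So $\pi$ is periodic and $p_+$ is a probability measure. The latter means that $m(\alpha)=1$ and $\limsup S_n=+\infty$, which is Condition C.

Finally, put $Z:=F-\pi1_{[0,\infty)}$. It equals $F$ on $(-\infty,0)$ and $-U_+Q$ on $[0,\infty)$, so it has the stated properties. Now \eqref{repr} follows from $V=U_-F$ and the periodicity of $\pi$.
\end{proof}

From now on Condition C is assumed and $p$ is the law of $S_1$. For $c>0$ put $g_c(y):=c(1-e^{-y/c})$. On $[0,\infty)$ this function is increasing and $1$-Lipschitz, and
\begin{equation}\label{g}
y-y^2/c\le g_c(y)\le\min(y,c).
\end{equation}
For any $\mu\in\mathcal P^+$ with LST $\varphi$, put $V_\mu(t):=e^{\alpha t}(1-\varphi(e^{-t}))$. If $pV_\mu$ is finite, then by Campbell's theorem $\T_{h,\lambda}\mu$ is defined and
\[
V_{\T_{h,\lambda}\mu}=\mathcal TV_\mu,\qquad\text{where }\ \mathcal Tf(t):=g_{e^{\alpha t}}(pf(t)).
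\]

\begin{lemma}\label{iterate}
Let $\pi>0$ be continuous and periodic, and let $V_\mu\sim\pi R$ at $+\infty$. Then the laws $\T^n_{h,\lambda}\mu$ are defined and converge weakly to a fixed point $\mu^*$. It satisfies $V_{\mu^*}\sim\pi R$ and depends on $\mu$ only through $\pi$.
\end{lemma}

\begin{proof}
Put $V_n:=\mathcal T^nV_\mu$ and choose $C\ge1$ with $V_0\le C(R+1)$. Then $V_n\le C(R+1)$ for all $n$. On $(-\infty,0)$ this follows from $V_n\le1$, and on $[0,\infty)$ by induction from $V_{n+1}\le pV_n$ and $pR=R$. The nondecreasing function $pR$ is finite everywhere, so all iterates are defined.

By \eqref{g}, on $[0,\infty)$ we have $V_{n+1}\ge pV_n-\bar Q$, where $\bar Q(t):=C^2e^{-\alpha t}(R(t)+1)^2$. Let $0<\varepsilon<\min\pi$. Choose $a\ge0$ so large that $V_0\ge(\pi-\varepsilon)R$ and $U_+\bar Q\le\varepsilon$ on $[a,\infty)$. For $t\ge a$ and $\sigma=\sigma(t,a)$, induction together with \eqref{green} and \eqref{harm} gives
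\begin{equation}\label{lower}
\begin{split}
V_n(t)&\ge\E[V_0(t+S_n);\,\sigma>n]-\E\sum_{j<\sigma}\bar Q(t+S_j)\\
&\ge(\pi(t)-2\varepsilon)R(t-a).
\end{split}
\end{equation}

Let $\mu'$ be any law with $V_{\mu'}\sim\pi R$, possibly $\mu$ itself, and let $V_n':=\mathcal T^nV_{\mu'}$. Put
\[
\overline V:=\limsup_n\max(V_n,V'_n),\qquad \underline V:=\liminf_n\min(V_n,V'_n).
\]
Apply Lemma \ref{max} and \eqref{lower} to both sequences, and recall that $R(t-a)\sim R(t)$ and $R\ge1$ on $[0,\infty)$. We obtain $\overline V\sim\pi R$ and $\underline V\sim\pi R$.

Fatou's lemma, with the $p$-integrable majorant $C'(R+1)$, gives $\overline V\le\mathcal T\overline V$ and $\underline V\ge\mathcal T\underline V$. Hence $D:=\overline V-\underline V$ satisfies
\[
0\le D(t)\le e^{\alpha t},\qquad D\le pD,\qquad D=o(R).
\]
Lemma \ref{max} with $f_n=D$ and $\pi=0$ shows, as $a\to-\infty$, that $D=0$. Thus $V_n$ and $V_n'$ converge to the same function $V$, and $V=\mathcal TV\sim\pi R$. Since $e^{-\alpha t}V(t)\to0$ as $t\to\infty$, the continuity theorem for LSTs completes the proof.
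\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The necessity of Condition C is part of Lemma \ref{structure}. Assume now that it holds.

\emph{Existence.} Let first $\alpha=1$. Consider the compound Poisson law $\mu_0$ with LST $e^{-\psi}$, where
\[
\psi(s):=\int\big(1-\exp(-se^{-w})\big)e^{w}\,U_-(dw).
\]
Then $e^t\psi(e^{-t})=R(t)+U_-Z(t)$ with $Z(x):=g_{e^x}(1)-1_{[0,\infty)}(x)$. By \eqref{g}, $|Z(x)|\le e^{-|x|}$, so $V_{\mu_0}\sim R$ by \eqref{small}. Lemma \ref{iterate} yields a fixed point that satisfies \eqref{as} with $B(s)=s$.

For general $\alpha$, the response function $h^\alpha$ satisfies Condition C with exponent $1$, walk $\alpha S_n$ and renewal function $R(t/\alpha)$. So $\T_{h^\alpha,\lambda}$ has a fixed point $\mathcal L(W)$ whose LST $\chi$ satisfies $1-\chi(s)\sim sR(\alpha^{-1}\log(1/s))$. Let $B\in\mathcal B$. The function $\pi(t):=e^{\alpha t}B(e^{-t})$ is positive, continuous and periodic, and so it is bounded away from $0$ and $\infty$. Therefore $\varphi:=\chi\circ B$ is the LST of a probability law and satisfies \eqref{as}. It solves \eqref{fp}, because
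\[
-\log\chi(B(s))=\int\big(1-\chi(x^\alpha B(s))\big)\nu(dx)=\int\big(1-\chi(B(xs))\big)\nu(dx).
\]

\emph{Uniqueness and convergence.} Relation \eqref{as} says that $V_\mu\sim\pi R$. So Lemma \ref{iterate} gives both the uniqueness of $\mu_B$ and part (c).

\emph{There are no other fixed points.} For any fixed point, \eqref{repr} and \eqref{small} give $V/R-\pi\to0$ at $+\infty$, with $\pi$ as in Lemma \ref{structure}. Put $B(s):=s^\alpha\pi(-\log s)$ and take $r\in G$ with $r<1$. Then
\[
B(s)=\lim_{n\to\infty}\frac{1-\varphi(r^ns)}{r^{n\alpha}R(-n\log r)},\qquad s>0 .
\]
A finite pointwise limit of Bernstein functions is a Bernstein function. As $\pi$ is periodic and not identically zero, $B\in\mathcal B$. In particular $\pi>0$, and \eqref{as} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tails}]
We use the continuity theorem for Laplace transforms of measures (Feller (1971), XIII.1). We also use the fact that if measures on $(0,\infty)$ with nonincreasing densities converge vaguely, then the densities converge at the continuity points of the limiting density.

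(a) The function $B$ has no linear part, since $B(s)=O(s^\alpha)$. By \eqref{as}, as $x\to\infty$ in $G$,
\[
\int_0^\infty e^{-sy}\,\frac{x^\alpha\mu(xy,\infty)}{R(\log x)}\,dy
=\frac{x^\alpha(1-\varphi(s/x))}{sR(\log x)}\to\frac{B(s)}s=\int_0^\infty e^{-sy}M(y,\infty)\,dy .
\]
This gives the first assertion. If $B(s)=cs^\alpha$, the restriction $x\in G$ is not needed, and $M(y,\infty)=cy^{-\alpha}/\Gamma(1-\alpha)$.

(b) We have $\int_0^\infty e^{-sy}\mu(y,\infty)\,dy=V(-\log s)\sim cR(-\log s)$ as $s\downarrow0$, and $R(\log x)$ is slowly varying. Karamata's Tauberian theorem gives the first assertion. The second follows because $R$ is bounded if and only if $p_-$ is defective, that is, if and only if $S_n\to+\infty$.

If the walk oscillates and $G=(0,\infty)$, then $p_-$ is a nonarithmetic probability measure. In \eqref{repr} we have $\pi=c$, and $Z$ is directly Riemann integrable. By the key renewal theorem, $U_-Z(t)$ has a finite limit as $t\to\infty$. By Blackwell's theorem, $V(t+a)-V(t)\to ca/\ell$. Therefore, as $x\to\infty$,
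\begin{align*}
\int_0^\infty e^{-sy}(1-e^{-y})\,x\mu(xy,\infty)\,dy
&=V\Big(\log\frac xs\Big)-V\Big(\log\frac x{s+1}\Big)\\
&\to\frac c\ell\log\frac{s+1}s=\int_0^\infty e^{-sy}(1-e^{-y})\frac{c}{\ell y}\,dy .
\end{align*}
Hence $x\mu(xy,\infty)\to c/(\ell y)$ for every $y>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ac}]
Let $\mu=\mathcal L(\xi)$ be a fixed point. Letting $s\to\infty$ in \eqref{fp} gives $\mu\{0\}=q$. It remains to show that the singular part of $\mu$ has mass at most $q$.

Let $\nu_0$ be $1-1/A$ times the restriction of $\nu$ to $[e^{-A},e^A]$, with $A$ so large that $\rho:=\nu_0(0,\infty)>1$. Since $\int x^\alpha\nu_0(dx)<1$, there is $\theta\in(0,\alpha)$ with $\beta:=\int x^\theta\nu_0(dx)<1$. By Lemma \ref{decay}, $\E\xi^\theta<\infty$. Let $\eta$ have the LST
\[
\exp\Big(-\int(1-\varphi(sx))\,(\nu-\nu_0)(dx)\Big).
\]
Its L\'evy measure is nonzero, so $\eta$ is nondegenerate.

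Consider the branching process in which the children of each individual are marked by the points of an independent Poisson process with intensity $\nu_0$. Let $L_w$ be the product of the marks along the path from the root to $w$. Take copies $\eta_w$ of $\eta$ and $\xi_w$ of $\xi$, independent of each other and of the marked tree. Iteration of \eqref{fp} gives
\[
\xi\overset d=\sum_{|w|<n}L_w\eta_w+\sum_{|w|=n}L_w\xi_w .
\]
The $\theta$th moment of the last sum is at most $\beta^n\E\xi^\theta\to0$. Hence
\begin{equation}\label{series}
\xi\overset d=\sum_wL_w\eta_w .
\end{equation}
Also $\sum_wL_w^\theta<\infty$ a.s., so $L_w\to0$ along every infinite line of descent.

Let $Z_n^*$ count the individuals of generation $n$ that have an infinite line of descent. On survival, $Z_n^*$ is a Galton--Watson process without deaths, with offspring mean $\rho$ and finite variance. Thus $\rho^{-n}Z_n^*$ has a positive limit (Athreya and Ney (1972), I.6 and I.12).

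Let $\widehat\eta$ be the characteristic function of $\eta$. By nondegeneracy there is $\delta>0$ such that
\[
\gamma:=\max\{|\widehat\eta(z)|:e^{-A}\delta\le|z|\le\delta\}<1 .
\]
For $|z|>\delta$ put $n(z):=\lfloor A^{-1}\log(|z|/\delta)\rfloor$. Each individual $w$ counted by $Z^*_{n(z)}$ has $|z|L_w\ge\delta$. Following an infinite line from $w$, we find a descendant $w'$ with $e^{-A}\delta\le|z|L_{w'}<\delta$. Different $w$ give different $w'$. So, given the marked tree, the characteristic function of the series \eqref{series} satisfies
\[
\Big|\prod_w\widehat\eta(zL_w)\Big|\le\gamma^{Z^*_{n(z)}} .
\]
On survival the exponent grows like a positive power of $|z|$. The conditional characteristic function is then integrable, and the conditional law has a density.

The singular part of $\mu$ therefore has mass at most the extinction probability of a Galton--Watson process with Poisson$(\rho)$ offspring. As $A\to\infty$ we have $\rho\uparrow m(0)$, and this probability decreases to $q$.
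\end{proof}

\section{Proof of Theorem \ref{counter}}

We build a transform whose fixed points follow, along a very sparse sequence of scales, a linear recursion of second order. The recursion has two positive solutions that are not comparable, and each of them produces a fixed point.

\medskip\noindent\emph{Step 1. The recursion.} Consider
\begin{equation}\label{rec}
2^{-n}x_n=8^{-n-1}x_{n+1}+8^{-n-2}x_{n+2},\qquad n\ge1 .
\end{equation}
In terms of $r_n:=x_{n+1}/(8x_n)$, it reads $r_n=4^n/(1+r_{n+1})$. Put $I:=[1/5,1/2]$ and $I_n:=[4^n/2,4^n]$. The map $r\mapsto4^n/(1+r)$ sends $I$ into $I_n$, and $I_{n+1}$ into $I$. Solving backwards from a large index and using compactness, we find a positive solution $(x_n)$ with $r_n\in I$ for odd $n$ and $r_n\in I_n$ for even $n$. In the same way we find a solution $(x_n')$ with the parities exchanged. Since $r_n/r_n'$ is unbounded,
\begin{equation}\label{incomp}
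\log(x_n/x_n')\ \text{ is unbounded.}
\end{equation}

Both solutions are increasing, and $x_{n+2}/x_n=64r_nr_{n+1}\ge6\cdot4^n$, and likewise for $x_n'$. So $2^{-n}x_n\to\infty$ and $2^{-n}x_n'\to\infty$. After multiplication by a constant, $x_n,x_n'>2^{n+1}$ for all $n$. For either solution put $x_n^\pm:=x_n\pm2^{n+1}$. Then \eqref{rec} gives
\begin{equation}\label{pm}
\begin{split}
2^{-n}x_n^+&\ge8^{-n-1}x^+_{n+1}+8^{-n-2}x^+_{n+2}+1,\\
2^{-n}x_n^-&\le8^{-n-1}x^-_{n+1}+8^{-n-2}x^-_{n+2}-1 .
\end{split}
\end{equation}

\medskip\noindent\emph{Step 2. The transform.} Let $z_n:=\max(x_{n+2},x'_{n+2})+2^{n+3}$. Choose successively $0=s_1<a_1<b_1<s_2<a_2<b_2<\cdots$, with $b_1>1$ irrational, so that
\begin{equation}\label{scales}
z_ne^{s_n-a_n}\le2^{-n},\qquad e^{b_n-a_n}\ge z_n^2,\qquad s_{n+1}-s_n\ge z_nb_n .
\end{equation}
Put $a_{-1}=a_0=0$. For $j\ge1$ define two triples $(w,a,b)$:
\[
K_j:=(2^{-j}-8^{-j},\,a_j,\,1),\qquad J_j:=(8^{-j},\,a_{j-2},\,b_j).
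\]
Their weights $w$ sum to $1$. For each triple, let $(\Lambda,H)=(e^{a+b},e^{-b})$ with probability $we^{-a}$. With the remaining probability let $(\Lambda,H)=(0,e^{-1})$. Then $\E\Lambda H=\sum w=1$. On $\{\Lambda>0\}$ the variable $-\log H$ takes the incommensurable values $1$ and $b_1$.

Let $\mathbb S\mu$ be the law of the right-hand side of \eqref{cox} when the $\xi_i$ have law $\mu$. Its LST is $\E\exp(-\Lambda(1-\varphi(sH)))$, so $\mathbb S$ is weakly continuous on $\mathcal P^+$. The function $V_\mu(t):=e^t(1-\varphi(e^{-t}))$ is nondecreasing, and
\begin{equation}\label{S}
V_{\mathbb S\mu}(t)=\sum_{(w,a,b)}w\,g_{e^{t-a}}\big(V_\mu(t+b)\big).
\end{equation}

\medskip\noindent\emph{Step 3. A compact convex set.} Fix either of the two solutions and denote it by $(x_n)$. Let $\overline V$ be the function on $[0,\infty)$ that interpolates linearly between the points $(s_n,x_n^+)$. It is increasing, and by \eqref{scales} its slope on $[s_n,\infty)$ is at most $1/b_n$. Thus
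\begin{equation}\label{slope}
\overline V(t+b_n)\le\overline V(t)+1,\qquad t\ge s_n .
\end{equation}
Put
\[
\mathcal K:=\{\mu\in\mathcal P^+:\ V_\mu\le\overline V\text{ on }[0,\infty),\ \ V_\mu(b_n)\ge x_n^-\text{ for all }n\}.
\]
This set is convex and weakly closed. It is tight because $\overline V(t)\le x_1^++t$. So it is compact.

To see that $\mathcal K$ is nonempty, put $x_0:=0$. Let $\mu$ give mass $(x_j-x_{j-1})e^{-a_j}$ to the point $e^{a_j}$, $j\ge1$, and the remaining mass to $0$. This is possible by \eqref{scales}. Then
\[
V_\mu(t)=\sum_{j\ge1}(x_j-x_{j-1})\,g_{e^{t-a_j}}(1).
\]
By \eqref{g} and \eqref{scales}, for $s_n\le t<s_{n+1}$,
\[
V_\mu(t)\le x_n+\sum_{j>n}z_je^{s_j-a_j}\le x_n+1\le\overline V(t).
\]
Also $V_\mu(b_n)\ge x_n(1-e^{a_n-b_n})\ge x_n-1$. So $\mu\in\mathcal K$.

\medskip\noindent\emph{Step 4. Invariance.} Let $\mu\in\mathcal K$ and $s_n\le t<s_{n+1}$. We bound the values of $g$ in \eqref{S} by means of \eqref{g} and \eqref{slope}.
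\begin{itemize}
\item The triples $K_j,J_j$ with $j\le n$ have total weight $1-2^{-n}$ and $b\le b_n$. Their values are at most $\overline V(t)+1$.
\item For $J_j$ with $j=n+1,n+2$, the value is at most $\overline V(s_j+b_j)\le x_j^++1$.
\item All other triples have $a\ge a_{n+1}>t$, so their values are at most $1$.
\end{itemize}
By \eqref{pm} and $\overline V(t)\ge x_n^+$,
\[
V_{\mathbb S\mu}(t)\le(1-2^{-n})\overline V(t)+8^{-n-1}x^+_{n+1}+8^{-n-2}x^+_{n+2}+1\le\overline V(t).
\]

Now take $t=b_n$ and keep only the triples of the first two groups. They have $a\le a_n$, so $e^{t-a}\ge z_n^2$. By \eqref{g}, $g_{e^{t-a}}(y)\ge y-1$ for $0\le y\le z_n$. In the first group $V_\mu(b_n+b)\ge x_n^-$, and in the second $V_\mu(b_n+b_j)\ge x_j^-$. By \eqref{pm},
\[
V_{\mathbb S\mu}(b_n)\ge(1-2^{-n})x_n^-+8^{-n-1}x^-_{n+1}+8^{-n-2}x^-_{n+2}-1\ge x_n^- .
\]
Hence $\mathbb S\mathcal K\subset\mathcal K$.

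\medskip\noindent\emph{Step 5. Conclusion.} By the Schauder--Tychonoff theorem, $\mathbb S$ has a fixed point $\mu\in\mathcal K$. By \eqref{slope}, $0<x_n^-\le V_\mu(b_n)\le x_n^++1$. So $\mu\ne\delta_0$ and $V_\mu(b_n)\sim x_n$. The other solution of \eqref{rec} gives a fixed point $\mu'$ of the same transform, with $V_{\mu'}(b_n)\sim x_n'$.

Suppose that $\mu=\mathcal L(\xi)$ and $\mu'=\mathcal L(c\xi)$ for some $c>0$. By the concavity of $1-\varphi$, the ratio $V_{\mu'}/V_\mu$ then lies between $\min(1,c)$ and $\max(1,c)$. This contradicts \eqref{incomp}. \qed

\section{Examples and comments}

\noindent\textbf{1.} Every $\alpha\in(0,1]$ and every step law $p$ arise from some nonincreasing $h$. Take for $\nu$ the image of $e^{\alpha y}p(dy)$ under $y\mapsto e^{-y}$, so that $\nu(x,\infty)\le x^{-\alpha}$, and put $h(t):=\inf\{x>0:\nu(x,\infty)\le\lambda t\}$.

For instance, let $p$ be the symmetric Cauchy law. Then $m(\theta)=\infty$ for all $\theta\ne\alpha$, the mean $\E S_1$ does not exist, and the walk oscillates. The earlier existence and classification theorems quoted in Section 1 do not apply. By Theorem \ref{main}, a fixed point exists and is unique up to scale. Here $R$ is regularly varying with index $1/2$ (Rogozin (1971)). So for $\alpha<1$ the tail is $x^{-\alpha}(\log x)^{1/2+o(1)}$.

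\medskip\noindent\textbf{2.} Let $p$ have negative mean and $\int e^{\varepsilon y}p(dy)=\infty$ for all $\varepsilon>0$. Then $m(\alpha)=1<m(\theta)$ for all $\theta<\alpha$, but there is no fixed point. Thus the condition $\inf_{[0,1]}m\le1<m(0)$ of Liu (1998) is no longer sufficient when there are infinitely many weights.

\medskip\noindent\textbf{3.} The transform in Theorem \ref{counter} has finitely many weights a.s., all smaller than $1$. It satisfies assumptions (A1)--(A3) and (A5) of Alsmeyer, Biggins and Meiners (2012) with $\alpha=1$. So the uniqueness assertion of their Theorem 3.1 fails if (A4) alone is omitted.

\medskip\noindent\textbf{4.} Several of our tools come from earlier work. Equation \eqref{poisson} is due to Durrett and Liggett (1983). For centred walks with finite variance, ladder heights and walks killed on a half-line were used by Biggins and Kyprianou (2005), Buraczewski, Iksanov and Mallein (2021), and Alsmeyer and Mallein (2022). The integrated Cauchy equation was applied to limits of ratios of $1-\varphi$ by Iksanov (2004), following Iksanov and Jurek (2002). Here it is applied instead to $V-p_-V+U_+Q$, which solves it exactly.

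Equation \eqref{conv} is of the type studied by Diekmann and Kaper (1978) for epidemic waves, and Lemma \ref{decay} is a version of their a priori exponential estimate. For the related nonlocal Fisher--KPP equation, Finkelshtein, Kondratiev and Tkachov (2019) treat the centred case under a second moment condition. Step 1 of Section 4 is the classical divergence of a continued fraction of Rogers--Ramanujan type.

\begin{thebibliography}{99}

\bibitem{ABM} Alsmeyer, G., Biggins, J. D. and Meiners, M. (2012). The functional equation of the smoothing transform. \emph{Ann. Probab.} \textbf{40}, 2069--2105.

\bibitem{AM} Alsmeyer, G. and Mallein, B. (2022). A simple method to find all solutions to the functional equation of the smoothing transform. \emph{J. Theoret. Probab.} \textbf{35}; arXiv:1907.04111.

\bibitem{AN} Athreya, K. B. and Ney, P. E. (1972). \emph{Branching Processes}. Springer, Berlin.

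\bibitem{BK} Biggins, J. D. and Kyprianou, A. E. (2005). Fixed points of the smoothing transform: the boundary case. \emph{Electron. J. Probab.} \textbf{10}, 609--631.

\bibitem{Bu} Buraczewski, D. (2009). On tails of fixed points of the smoothing transform in the boundary case. \emph{Stoch. Process. Appl.} \textbf{119}, 3955--3961.

\bibitem{BIM} Buraczewski, D., Iksanov, A. and Mallein, B. (2021). On the derivative martingale in a branching random walk. \emph{Ann. Probab.} \textbf{49}; arXiv:2002.05215.

\bibitem{DM} Damek, E. and Mentemeier, S. (2018). Absolute continuity of complex martingales and of solutions to complex smoothing equations. \emph{Electron. Commun. Probab.} \textbf{23}; arXiv:1804.02209.

\bibitem{DK} Diekmann, O. and Kaper, H. G. (1978). On the bounded solutions of a nonlinear convolution equation. \emph{Nonlinear Anal.} \textbf{2}, 721--737.

\bibitem{DL} Durrett, R. and Liggett, T. M. (1983). Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{64}, 275--301.

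\bibitem{Er} Erickson, K. B. (1973). The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.} \textbf{185}, 371--381.

\bibitem{Fe} Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd edn. Wiley, New York.

\bibitem{FKT} Finkelshtein, D., Kondratiev, Y. and Tkachov, P. (2019). Doubly nonlocal Fisher--KPP equation: speeds and uniqueness of traveling waves. \emph{J. Math. Anal. Appl.} \textbf{475}; arXiv:1804.10259.

\bibitem{HLZ} He, H., Liu, J. and Zhang, M. (2018). On Seneta--Heyde scaling for a stable branching random walk. \emph{Adv. Appl. Probab.} \textbf{50}, 565--599.

\bibitem{Ik} Iksanov, A. M. (2004). Elementary fixed points of the BRW smoothing transforms with infinite number of summands. \emph{Stoch. Process. Appl.} \textbf{114}, 27--50; arXiv:math/0310244.

\bibitem{IJ} Iksanov, A. M. and Jurek, Z. J. (2002). On fixed points of Poisson shot noise transforms. \emph{Adv. Appl. Probab.} \textbf{34}, 798--825.

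\bibitem{LR} Lau, K.-S. and Rao, C. R. (1982). Integrated Cauchy functional equation and characterizations of the exponential law. \emph{Sankhy\=a A} \textbf{44}, 72--90.

\bibitem{Le} Leckey, K. (2019). On densities for solutions to stochastic fixed point equations. \emph{Random Structures Algorithms} \textbf{54}, 528--558.

\bibitem{L98} Liu, Q. (1998). Fixed points of a generalized smoothing transformation and applications to the branching random walk. \emph{Adv. Appl. Probab.} \textbf{30}, 85--112.

\bibitem{L01} Liu, Q. (2001). Asymptotic properties and absolute continuity of laws stable by random weighted mean. \emph{Stoch. Process. Appl.} \textbf{95}, 83--107.

\bibitem{Ma} Madaule, T. (2016). The tail distribution of the derivative martingale and the global minimum of the branching random walk. Preprint.

\bibitem{Ro} Rogozin, B. A. (1971). The distribution of the first ladder moment and height and fluctuation of a random walk. \emph{Theory Probab. Appl.} \textbf{16}, 575--595.

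\bibitem{Ta} Tanaka, H. (1989). Time reversal of random walks in one-dimension. \emph{Tokyo J. Math.} \textbf{12}, 159--174.

\end{thebibliography}

\end{document}
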